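\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\adj}{adj}

\title{Minimal entropy at a finite radius for products of rank one
symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

For a closed Riemannian $n$-manifold $(N,g)$, let $V_g(R)$ be the largest
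volume of a ball of radius $R$ in its universal cover. The {\em volume
entropy} and the {\em normalized entropy} of $g$ are
$$h(g)=\lim_{R\to\infty}\frac1R\log V_g(R),\qquad
\ent(g)=h(g)^n\Vol(N,g).$$

Besson-Courtois-Gallot \cite{BCG} proved that negatively curved locally
symmetric metrics minimize $\ent$. Connell-Farb \cite{CF} extended this
to manifolds $M$ which are locally products of rank one symmetric spaces
of dimension at least $3$. There the minimizer is a particular locally
symmetric metric $g_{\min}$. For a map $f:N\to M$ of closed manifolds,
their inequality says that
\begin{equation}\label{eq:CF}
\Vol(N,g)\le|\deg f|\Vol(M,g_{\min})\quad\Longrightarrow\quad
h(g)\ge h(g_{\min}).
\end{equation}
This gives $V_g(R)\ge e^{(h(g_{\min})-\eps)R}$ only beyond a radius which
depends on $g$. It says nothing at a radius chosen in advance.

When $M$ is real hyperbolic, Guth \cite{Gu} conjectured that a metric $g$
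on $M$ with less volume than the hyperbolic one has
$V_g(R)>V_{\mathbb H^n}(R)$ for every $R$. He proved this for $R=1$
assuming that the ratio of the two volumes is below a small constant
$\delta_n$. For larger radii see Balacheff-Karam \cite{BK}, Sabourau
\cite{Sa} and Alpert \cite{Al}; these results also require a small volume
ratio.

In this paper we prove a version of \eqref{eq:CF} which holds at each
single large radius, uniformly over all metrics. There is no loss in the
volume or in the exponent, and in rank one the leading coefficient is
sharp too. To our knowledge this is new even for real hyperbolic manifolds.

\bigskip\noindent
{\bf Statement of results. }
Throughout, $X=X_1\times\dots\times X_k$ is a product of $k\ge1$
negatively curved symmetric spaces of dimensions $n_i\ge3$, with the metric
$g_{\min}$ (see \S\ref{sec:best}). We write $n$ for its dimension, $h$ for
its entropy and $V_X(R)$ for the volume of its balls, and we set
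$$c_X=\lim_{R\to\infty}e^{-hR}\,V_X(R).$$
This number is finite and positive if $k=1$, and infinite if $k\ge2$. By
$M$ we denote any closed oriented manifold covered by $X$, by $(N,g)$ any
closed connected oriented Riemannian $n$-manifold, and by $f:N\to M$ any
continuous map.

\begin{theoremA}[Minimal entropy at a finite radius]\label{thm:main}
For every $c<c_X$ there is an $R_0$, depending only on $X$ and $c$, with
the following property. If $\Vol(N,g)\le|\deg f|\Vol(M)$, then
$$V_g(R)>c\,e^{hR}\qquad\text{for every }R\ge R_0.$$
\end{theoremA}

\begin{corollaryA}\label{cor:guth}
\begin{enumerate}
\item If $k=1$, then $\inf V_g(R)/V_X(R)\to1$ as $R\to\infty$, where the
infimum is over all $M,N,g,f$ with $\Vol(N,g)\le|\deg f|\Vol(M)$.
\item There is a function $\eps_X(R)$, which is $o(1/R)$ if $k=1$ and
$O(\log R/R)$ if $k\ge2$, such that if $V_g(R)\le V_X(R)$ for one radius
$R$, then
$$\Vol(N,g)\ge\bigl(1-\eps_X(R)\bigr)\,|\deg f|\Vol(M).$$
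\end{enumerate}
\end{corollaryA}

Thus in Guth's problem the small constant $\delta_n$ can be replaced by
$1-o(1/R)$. The equality case of \cite{BCG,CF} also has a counterpart at a
finite radius.

\begin{theoremA}[Almost rigidity]\label{thm:rigid}
For every $\eps>0$ there are $\sigma>0$ and $R_0$, depending only on $X$
and $\eps$, with the following property. Suppose that
$\Vol(N,g)\le(1+\sigma)|\deg f|\Vol(M)$, that $N$ is oriented so that
$\deg f>0$, and that $V_g(R)\le e^{(h+\sigma)R}$ for one radius
$R\ge R_0$. Then $f$ is homotopic to a $C^1$ map whose differential is
within $\eps$ of an orientation preserving isometry outside a set of volume
at most $\eps\Vol(N,g)$.
\end{theoremA}

\noindent
{\bf Remarks. }
\begin{enumerate}
\item Letting $R\to\infty$ in Theorem~\ref{thm:main} gives \eqref{eq:CF}.
The metric $g_{\min}$ shows that $c_X$ cannot be increased.
\item No bound on the curvature, injectivity radius or diameter of $g$ is
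assumed, and none of the constants depends on $M$, $N$ or $f$.
\item We do not prove Guth's exact inequality, even for large $R$: a factor
$1-o(1)$ remains. For $k\ge2$ we show that $e^{-hR}V_g(R)\to\infty$
uniformly, but not at the rate $R^{(k-1)/2}$ of the model. Unlike
\cite{CF}, we treat only closed manifolds.
\item Stability theorems for the asymptotic invariant $h(g)$ are due to
Song \cite{So} for hyperbolic manifolds and to Jang \cite{Ja} for products.
\end{enumerate}

\noindent
{\bf Outline of the proof of Theorem~\ref{thm:main}. }
Suppose that $V_g(R)\le ce^{hR}$. Fix a radius $r$, independent of $R$,
with $e^{-hr}V_X(r)>c$. Call $y\in N$ {\em full} if $B(y,r)$ has almost the
volume $V_X(r)$, or more. We homotope $f$ to a barycenter map $F$, as in
\cite{BCG,CF}, but using measures supported in balls of radius $R$. Then we
show:
\begin{itemize}
\item near the thick part of $N$ we have $|\Jac F|\le1+O(R^{-1/2})$, and
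$|\Jac F|<1$ at full points (\S\ref{sec:Jac});
\item the thin part contributes at most half of its volume to
$\int_N\Jac F$ (\S\ref{sec:thin});
\item the set of points which are not full is, up to a constant, no larger
than the set where $F$ is not almost isometric (\S\ref{sec:balls}).
\end{itemize}
For large $R$ these facts give $\int_N\Jac F<\Vol(N)$, a contradiction.

\bigskip\noindent
{\bf New features. }
Truncated exponential kernels go back to Gromov's smoothing technique
\cite{Gr1}, and are used in \cite{BK}. The cutting argument in
\S\ref{sec:thin} is a localized form of one due to Gromov \cite{Gr2} and
Wenger \cite{We}. Three further points lead to sharp constants.
\begin{itemize}
\item The error made by truncating at radius $R$ is measured in $L^1$
rather than $L^2$. It is then cancelled, with the right coefficient, by
making the kernel constant on $B(y,r)$.
\item We add a large multiple of a second, normalized measure. This makes
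the truncation error small even though we know nothing about balls of radius
between $r$ and $R$.
\item The volume of $B(y,r)$ is estimated by lifting the geodesic flow of
$M$ through $F$. This needs no doubling property of $N$.
\end{itemize}

\section{The best locally symmetric metric}\label{sec:best}

Let $h_i$ be the entropy of $X_i$. By \cite[\S2]{CF}, we have
$h^2=\sum h_i^2$, and $g_{\min}$ is characterized up to homothety by the
condition that $h_i^2/n_i$ does not depend on $i$. Our statements are
unaffected by a homothety, so we normalize by
$$h_i=\sqrt{n_i},\qquad h=\sqrt n.$$
For $k=1$ the existence of $c_X\in(0,\infty)$ follows from the formula for
the volume in polar coordinates. In general $V_X(R)$ is comparable to
$R^{(k-1)/2}e^{hR}$ for $R\ge1$; see \cite{Kn}.

\section{The barycenter of a truncated measure}\label{sec:bar}

\subsection{Barycenters}

Let $\partial_FX=\prod\partial X_i$ be the Furstenberg boundary. For
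$p\in X$ let $\nu_p$ be the product of the visual probability measures at
$p$. For $\theta=(\theta_i)\in\partial_FX$ let $B_i$ be the Busemann
function of $\theta_i$ on $X_i$.

Let $\mu$ be an average of measures $\nu_p$, with $p$ in a compact set. The
function $\sum_i\int B_i\,d\mu$ on $X$ is proper and has positive definite
Hessian. Its minimum point $\bary(\mu)$ depends equivariantly on $\mu$. At
this point put
$$H_i=\int\nabla B_i\otimes\nabla B_i\,d\mu,\qquad
Q_i=\int\Hess B_i\,d\mu,\qquad
\beta_i=\frac{(\det H_i)^{1/2}}{\det Q_i}.$$
These operators on $TX_i$ are positive definite, with $\tr H_i=1$ and
$\tr Q_i=\sqrt{n_i}$. Since $X_i$ is negatively curved,
\begin{equation}\label{eq:Q}
Q_i\ge a_X(I-H_i)\qquad\text{for some }a_X>0.
\end{equation}
The following is \cite[Proposition B.5]{BCG} in our normalization. For the
Cayley plane it is proved by Ruan \cite{Ru}.

\begin{theorem}\label{thm:BCG}
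There is $b=b(X)>0$ such that $\beta_i\le1-b\,\|H_i-I/n_i\|^2$.
\end{theorem}

Put $\beta=\prod\beta_i\le1$. If $\beta\to1$ then $H_i\to I/n_i$, so that
$\det Q_i\to(\tr Q_i/n_i)^{n_i}$. By the equality case of the
arithmetic-geometric mean inequality, $Q_i\to I/\sqrt{n_i}$. Thus
\begin{equation}\label{eq:beta}
\beta\to1\quad\Longrightarrow\quad
H_i\to I/n_i\ \text{ and }\ Q_i^{-1}H_i^{1/2}\to I.
\end{equation}

\subsection{Passing to a finite cover}\label{sec:cover}

From here to the end of \S\ref{sec:Jac} we fix $c>0$, $\delta\in(0,1/2)$,
$r\ge1$ and $v>0$. We take $R\ge r+10$ and assume that
$V_g(R)\le ce^{hR}$. The letter $C$ denotes constants depending only on
$X,c,\delta,v$.

Only finitely many conjugacy classes of $\pi_1(N)$ contain loops of length
at most $10R$. The group $\pi_1(M)$ is finitely generated and linear, hence
residually finite. So it has a normal subgroup of finite index which
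contains none of the nontrivial images of these classes. Pass to the
corresponding cover of $M$, and to the connected cover of $N$ defined by the
preimage of this subgroup. This changes neither $V_g$ nor the ratio
$|\deg f|\Vol(M)/\Vol(N)$. We may therefore assume that
\begin{equation}\label{eq:loops}
\text{$f$ sends every loop of length at most $10R$ to a null-homotopic loop.}
\end{equation}
Then on each ball $B(y,4R)\subset N$ the map $f$ has a lift $\tilde f$ to
$X$, unique up to $\pi_1(M)$. Balls in $N$ have no more volume than those in
its universal cover, so
\begin{equation}\label{eq:hyp}
\Vol B(y,R)\le ce^{hR}\qquad\text{for all }y\in N.
\end{equation}

Embed $N$ isometrically in the Banach space $C(N)$ by $y\mapsto d(y,\cdot)$.
Define the {\em thick part} $A$ and two subsets of $C(N)$ by
\begin{gather*}
A=\{y\in N:\Vol B(y,1)\ge v\},\\
O=\{x:\dist(x,N)\le1\},\qquad O_A=\{x\in O:\dist(x,A)\le3\}.
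\end{gather*}
For $z\in N$ and $\dist(x,N)<2$ put $\rho(x,z)=\|x-z\|+\dist(x,N)$. This
function is $2$-Lipschitz in $x$ and equals $d$ on $N$. If $y\in N$ is a
point nearest to $x$, then $\rho(x,z)\ge d(y,z)$. Hence
\begin{equation}\label{eq:rho}
\Vol\{\rho(x,\cdot)<R\}\le ce^{hR},\qquad
\Vol\{\rho(x,\cdot)\le5\}\ge v\quad\text{for }x\in O_A.
\end{equation}

\subsection{The map $F$}

Define a convex $C^1$ function by $\phi(u)=0$ for $u\le1$ and
$\phi(u)=(u-1)^2/(u-1+\delta)$ for $u\ge1$. For $u\ge0$ it satisfies
\begin{equation}\label{eq:phi}
\phi\ge u-1-\delta,\qquad 0\le u\phi'-\phi\le1+\delta,\qquad
(u\phi')^2\le\phi^2+\frac{16}{\delta}\,\phi.
\end{equation}
The first inequality is immediate. The second follows from it, from
convexity and from $\phi'\le1$. For the third, if $1\le u\le2$ use
$u\phi'\le4(u-1)/(u-1+\delta)$, and if $u\ge2$ use $u\phi'\le\phi+2$ and
$\phi\ge1/2$.

Put $s=h+(\log R)/R$ and $K=\sqrt R$. Define two kernels, both vanishing
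for $t\ge R$, by
$$\psi(t)=e^{-hR}\phi\bigl(e^{h(R-\max(t,r))}\bigr),\qquad
\psi_1(t)=e^{-sR}\phi\bigl(e^{s(R-t)}\bigr).$$
Below they are evaluated at $\rho(x,z)$, and integrals are with respect to
the volume $dz$ of $N$. Quotients by a kernel are taken to be $0$ where it
vanishes. Set
$$Z_1(x)=\int\psi_1,\qquad Z(x)=K+\int\psi,\qquad
m_x=\frac1{Z(x)}\Bigl(\psi+\frac{K}{Z_1(x)}\psi_1\Bigr)dz.$$
Choose $y\in N$ with $\|x-y\|<2$ and a lift $\tilde f$ on $B(y,4R)$. Let
$F(x)\in M$ be the projection of $\bary(\mu_x)$, where
$$\mu_x=\int\nu_{\tilde f(z)}\,dm_x(z).$$
The probability measure $m_x$ lives on the connected set $B(y,R+2)$, so
$F(x)$ does not depend on these choices.

For fixed $N$ and $f$, the density of $\mu_x$ with respect to
$\nu_{\tilde f(y)}$ is bounded above and below, so the $Q_i$ are uniformly
positive. Also $\mu_x$ is Lipschitz in $x$ for the total variation norm.
Hence $F:O\to M$ is Lipschitz, with a constant which depends on $N$ and $f$.

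Spheres and cut loci in $N$ have measure zero, so $y\mapsto m_y$ is a $C^1$
map from $N$ to $L^1(N)$. By the implicit function theorem $F|_N$ is $C^1$.
The geodesics from $\tilde f(y)$ to $\bary(\mu_y)$ give a homotopy from $f$
to $F|_N$.

\begin{lemma}\label{lem:kernel}
For $x\in O_A$ we have
\begin{align}
\int_{\rho>r}\Bigl(\frac{|\psi'|}{h}-\psi\Bigr)&\le(1+\delta)c,
\label{eq:L1}\\
\frac1{Z_1}\int\frac{\psi_1'^2}{h^2\psi_1}&\le1+C\,\frac{\log R}{R},
\label{eq:second}\\
\frac1Z\Bigl(\int\frac{\psi'^2}{h^2\psi}
+\frac K{Z_1}\int\frac{\psi_1'^2}{h^2\psi_1}\Bigr)&\le1+\eta,
\qquad\text{where }\eta=CR^{-1/2}.\label{eq:L2}
\end{align}
The integrand in \eqref{eq:L1} is nonnegative.
\end{lemma}

\begin{proof}
By \eqref{eq:phi} the integrand in \eqref{eq:L1} lies between $0$ and
$(1+\delta)e^{-hR}$. It vanishes for $\rho\ge R$, so \eqref{eq:rho} gives
\eqref{eq:L1}. Again by \eqref{eq:phi},
$$\frac{\psi'^2}{h^2\psi}\le\psi+\frac{16}\delta e^{-hR},\qquad
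\frac{\psi_1'^2}{s^2\psi_1}\le\psi_1+\frac{16}\delta e^{-sR}.$$
By \eqref{eq:rho} we have $Z_1\ge v\psi_1(5)\ge ve^{-5s}/2$. So the left
side of \eqref{eq:second} is at most
\begin{equation}\label{eq:general}
\frac{s^2}{h^2}\Bigl(1+\frac{32e^{5s}}{\delta v}\,e^{-sR}
\Vol\{\rho<R\}\Bigr).
\end{equation}
Since $e^{-sR}\Vol\{\rho<R\}\le c/R$, this proves \eqref{eq:second}. The left
side of \eqref{eq:L2} is now at most
$1+(16c/\delta+CK\log R/R)/Z$, and $Z\ge K=\sqrt R$.
\end{proof}

\section{The Jacobian estimate}\label{sec:Jac}

Fix $y\in N\cap O_A$. Regard the two summands of $m_y$ as living on two
disjoint copies of $N$. Let $\E$ denote the expectation when $z$ is chosen
according to $m_y$, and then $\theta$ according to $\nu_{\tilde f(z)}$. Put
$$W=d_y\log\psi\ \text{ on the first copy},\qquad
W=d_y\log(\psi_1/Z_1)\ \text{ on the second}.$$
Differentiating the equation $Z\,\E[\nabla B_i]=0$ which defines the
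barycenter gives $Q_i\,D_yF_i+\E[\nabla B_i\otimes W]=0$. Hence
\begin{equation}\label{eq:DF}
D_yF=-\Bigl(\bigoplus_iQ_i^{-1}H_i^{1/2}\Bigr)P,\qquad
P=\E[\xi\otimes W],\qquad \xi=\bigl(H_i^{-1/2}\nabla B_i\bigr)_i.
\end{equation}

Write $\tau=|\xi|/\sqrt n$ and $w=|W|/h$. Then $\E[\tau^2]=1$. On the second
copy $W$ is $d_y\log\psi_1$ minus its mean, and subtracting the mean does
not increase the second moment. So \eqref{eq:L2} gives $\E[w^2]\le1+\eta$.

The sum of the singular values of $P$ is at most
$\E[|\xi||W|]=n\,\E[\tau w]$. By the arithmetic-geometric mean and
Cauchy-Schwarz inequalities,
\begin{equation}\label{eq:Jac}
|\Jac F(y)|\le\beta\,\E[\tau w]^n\le\beta\,(1+\eta)^{n/2}.
\end{equation}
Call $y$ {\em full} if $\Vol B(y,r)\ge(1-\delta)V_X(r)$.

\begin{theorem}[The Jacobian estimate]\label{thm:Jac}
Suppose that
\begin{equation}\label{eq:choice}
(1+\delta)^2c<(1-\delta)^3e^{-hr}V_X(r).
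\end{equation}
If $R$ is large enough in terms of $X,c,\delta,r,v$, then $|\Jac F(y)|<1$ at
every full point $y\in N\cap O_A$.
\end{theorem}

\begin{proof}
Suppose first that some $n_iH_i$ has an eigenvalue outside the interval
$[(1+\delta)^{-2},(1-\delta)^{-2}]$. By Theorem~\ref{thm:BCG}, $\beta$ is
then bounded away from $1$ in terms of $X$ and $\delta$. So \eqref{eq:Jac}
gives the claim for large $R$.

Otherwise $1-\delta\le\tau\le1+\delta$ everywhere. On the first and second
copies of $N$ respectively, use
$$\tau w\le\frac{\tau^2+1}2+(w-1)\tau,\qquad
\tau w\le\frac{\tau^2+1}2+\frac{w^2-1}2.$$
On the first copy, $w=0$ on $B(y,r)$ and $w=|\psi'|/(h\psi)\ge1$ outside it.
So \eqref{eq:L1} and \eqref{eq:second} give
$$Z\bigl(\E[\tau w]-1\bigr)\le(1+\delta)^2c-(1-\delta)\,\psi(0)\Vol B(y,r)
+C\,\frac{\log R}{\sqrt R}.$$
For large $R$ we have $\psi(0)\ge e^{-hr}-2e^{-hR}\ge(1-\delta)e^{-hr}$.
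Since $y$ is full, \eqref{eq:choice} shows that the right side is negative
for large $R$. Now apply \eqref{eq:Jac}.
\end{proof}

We need two more consequences of \eqref{eq:L2}. We use the metric currents
of Ambrosio-Kirchheim \cite{AK}, and write $\|T\|$ for the mass measure of a
current $T$ and $\mass(T)$ for its mass.

\begin{proposition}\label{prop:near}
Suppose that \eqref{eq:L2} holds on $O_A$ with $\eta\le1$. There are
constants $L=L(X)\ge1$ and $C_0=C_0(n)$ such that:
\begin{enumerate}
\item For every $\eps>0$ there is $\eps'=\eps'(X,\eps)\in(0,1/2)$ as
follows. Suppose that $\eta\le\eps'$, that $y\in N$ has $d(y,A)\le2$, and
that $\Jac F(y)\ge1-\eps'$. Then $D_yF$ is within $\eps$ of an orientation
preserving isometry, and $\|DF\|\le L$ on $B(y,1/L)$.
\item $\mass(F_\#T)\le C_0\mass(T)$ for every integer rectifiable
$n$-current $T$ concentrated on $O_A$.
\end{enumerate}
\end{proposition}

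\begin{proof}
(1) The singular values of $P$ have sum at most $n\sqrt{1+\eps'}$ and
product at least $1-\eps'$. So they tend to $1$ as $\eps'\to0$. Also
$\beta\to1$ by \eqref{eq:Jac}. The first assertion follows from
\eqref{eq:beta} and \eqref{eq:DF}.

Let $\Lambda=\max_i\|H_i\|$. Since $n_i\ge3$, we have $\Lambda(y)\le1/2$ for
small $\eps'$. At points of $N\cap O_A$ where $\Lambda\le3/4$, \eqref{eq:Q}
and \eqref{eq:DF} give $\|DF\|\le L_1(X)$. At such points the covariant
derivative of $H_i$ has norm at most
$$\E\bigl|W-\E W\bigr|+2\sup\|\Hess B_i\|\,\|DF\|\le L_2(X).$$
So $\Lambda$ stays below $3/4$ along any path from $y$ of length less than
$\min(1,1/(4L_2))$. Take $L=\max(1,L_1,4L_2)$.

(2) By \cite[Theorems 4.5 and 9.5]{AK} and John's theorem, $T$ is a countable
sum, with masses adding up, of currents $u_\#[\vartheta]$. Here $\vartheta$
is an integer valued function on a compact subset of $\mathbb R^n$, and $u$
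is a $1$-Lipschitz map from this set to $O_A$ whose inverse is
$2\sqrt n$-Lipschitz. The derivation of \eqref{eq:Jac} applies to $F\circ u$
almost everywhere. The only change is that the derivatives of
$\rho(u(\cdot),z)$ are bounded by $2$ instead of $1$. Hence
$|\Jac(F\circ u)|\le8^{n/2}$, and we can take $C_0=8^{n/2}(2\sqrt n)^n$.
\end{proof}

\section{The thin part}\label{sec:thin}

Far from $A$ we have no useful bound on $\Jac F$. We get around this by
removing that region from the fundamental cycle of $N$.

\begin{proposition}\label{prop:thin}
Given $n$ and $C_0$ there is $v>0$ with the following property. Define $A$
and $O_A$ using this $v$. Let $F:O\to M$ be a Lipschitz map which satisfies
the conclusion of Proposition~\ref{prop:near}(2). Then there is a Borel set
$N_*\subset\{y\in N:d(y,A)<2\}$ such that
$$\int_N\Jac F\le\int_{N_*}\Jac F+\frac12\Vol(N\setminus N_*).$$
\end{proposition}

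\begin{proof}
In this proof balls are closed balls in $C(N)$, and $U^t$ is the closed
$t$-neighborhood of a set $U$. We use three standard facts. In the first
two, $S$ is an integral $n$-cycle.
\begin{itemize}
\item There is $a_0(n)>0$ such that
$\liminf_{t\to0}t^{-n}\|S\|(B(x,t))\ge a_0$ for $\|S\|$-almost every $x$
\cite[\S\S4, 9]{AK}.
\item For almost every $t$ the current $\partial(S\res B(x,t))$ is an
integral cycle. The integral of its mass over $0<t<t'$ is at most
$\|S\|(B(x,t'))$ \cite[\S5]{AK}.
\item Every integral $(n-1)$-cycle $\Sigma$ in a Banach space bounds an
integral current of mass at most $\gamma(n)\mass(\Sigma)^{n/(n-1)}$
\cite{Gr2,We}. Truncation of functions is a $1$-Lipschitz retraction of
$C(N)$ onto any ball. So if $\Sigma$ lies in a ball, the filling can be taken
in that ball.
\end{itemize}
Choose $\kappa>0$, and then $a\in(0,a_0)$, so that
$$C_0\kappa\le\frac12,\qquad q:=\frac{10^n}{1+10^n}+\kappa<1,\qquad
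\gamma\,(2^na)^{n/(n-1)}\le\kappa a.$$
Put $e_j=20(q^jv/a)^{1/n}$ and $t_j=\sum_{i<j}e_i$. Choose $v$ so small that
$\sum_{i\ge0}e_i\le1/4$. Let $E_j=\{x:\dist(x,A)\ge1+t_j\}$.

We construct integral cycles $S_j=[N]\res N_j+T_j$, supported in $N^{t_j}$,
where the $N_j$ are decreasing Borel subsets of $N$. They will satisfy
\begin{gather}
F_\#S_j=F_\#[N],\qquad\mass(T_j)\le\kappa\Vol(N\setminus N_j),
\label{eq:ind1}\\
\|S_j\|(U)\le q^j\Vol(N\cap U^{t_j})\quad\text{for every Borel set }
U\subset E_j.\label{eq:ind2}
\end{gather}
Start with $N_0=N$ and $T_0=0$, and suppose that $S_j$ has been constructed.

\smallskip\noindent
{\em Choosing balls.} For $x\in E_{j+1}$ write $m(t)=\|S_j\|(B(x,t))$. Any
point $y\in N\cap B(x,1/4)$ lies outside $A$, and $B(y,1)$ contains
$B(x,1/4)$. So $\Vol(N\cap B(x,1/4))\le v$, and \eqref{eq:ind2} gives
$$m(e_j)\le q^jv=a(e_j/20)^n.$$
For $\|S_j\|$-almost every such $x$ there is a largest $t\in(0,e_j]$ with
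$m(t)\ge at^n$, and then $t\le e_j/20$. By maximality,
$m(2t)\le2^nat^n$ and $m(10t)\le10^nat^n$.

Hence there is a ball $B$ centered at $x$, of radius between $t$ and $2t$,
for which $\partial(S_j\res B)$ is an integral cycle of mass at most
$2^nat^{n-1}$. It has a filling $Y_B$ in $B$, and by the choice of $a$,
\begin{equation}\label{eq:ball}
\mass(Y_B)\le\kappa\|S_j\|(B),\qquad\|S_j\|(5B)\le10^n\|S_j\|(B).
\end{equation}
By the Vitali covering lemma there is a countable disjoint family
$\mathcal B$ of these balls such that the balls $5B$ cover
$\|S_j\|$-almost all of $E_{j+1}$.

\smallskip\noindent
{\em Cutting them out.} Let $D$ be the union of the balls in $\mathcal B$,
and put
$$N_{j+1}=N_j\setminus D,\qquad
T_{j+1}=T_j\res D^c+\sum_{B\in\mathcal B}Y_B.$$
Then $S_j-S_{j+1}$ is the sum, convergent in mass, of the cycles
$S_j\res B-Y_B$. Each of them bounds a cone in $B\subset O$. Since
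$\dim M=n$, each is killed by $F_\#$. By \eqref{eq:ball},
$$\sum\mass(Y_B)\le\kappa\Vol(N_j\cap D)+\kappa\|T_j\|(D).$$
This proves \eqref{eq:ind1} for $j+1$.

Let $U\subset E_{j+1}$. The balls $B\in\mathcal B$ for which $5B$ meets $U$
lie in $U^{e_j}\subset E_j$. Let $m_1$ be their total $\|S_j\|$-measure, and
let $m_0=\|S_j\|(U\setminus D)$. Then $m_0\le10^nm_1$ by \eqref{eq:ball}, and
so
$$\|S_{j+1}\|(U)\le m_0+\kappa m_1\le q(m_0+m_1)\le q\,\|S_j\|(U^{e_j}).$$
This proves \eqref{eq:ind2} for $j+1$.

\smallskip\noindent
{\em Conclusion.} Let $\Omega=\{x:\dist(x,A)<2\}$. By \eqref{eq:ind2} the
part of $S_j$ outside $\Omega$ has mass at most $q^j\Vol(N)$. Evaluate
$F_\#S_j$ on the volume form of $M$. By \eqref{eq:ind1},
$$\int_N\Jac F\le\int_{N_j\cap\Omega}\Jac F
+C_0\kappa\Vol(N\setminus N_j)+\operatorname{Lip}(F)^nq^j\Vol(N).$$
Let $j\to\infty$ and take $N_*=\Omega\cap\bigcap_jN_j$.
\end{proof}

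\section{Most points are full}\label{sec:balls}

\begin{proposition}\label{prop:full}
Given $r\ge1$, $L\ge1$ and $\delta>0$, there are $\eps>0$ and $C_1$,
depending only on these numbers and on $X$, with the following property. Let
$F:N\to M$ be a $C^1$ map which lifts to $X$ on every ball of radius $r$.
Let $G\subset N$ be a Borel set such that
\begin{enumerate}
\item on $G$, $DF$ is within $\eps$ of an orientation preserving isometry;
\item on the open $(1/L)$-neighborhood $U$ of $G$, we have $\|DF\|\le L$ and
$|\Jac F|\le1+\eps$.
\end{enumerate}
Then the points which are not full form a set of volume at most
$C_1\Vol(N\setminus G)$.
\end{proposition}

\begin{proof}
After a $C^1$-small perturbation we may assume that $F$ is smooth, with the
bounds $\eps$ and $L$ on its derivative replaced by $2\eps$ and $2L$.

Let $F^*SM$ be the bundle of pairs $(y,u)$, where $u$ is a unit vector at
$F(y)$. Give it the pulled back connection and the measure $dy\,du$, where
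$du$ is the round probability measure on the fiber. Consider the horizontal
vector field which at $(y,u)$ projects to $\adj(D_yF)u$, where $\adj$ denotes
the adjugate. Its contraction with $dy\,du$ is the pullback of the
contraction of the geodesic vector field with the Liouville form of $SM$. The
latter form is closed, so the flow of our vector field preserves $dy\,du$.

Along a trajectory $(y(t),u(t))$ the vector $u(t)$ is parallel, and $F(y(t))$
has velocity $\Jac F(y(t))\,u(t)$. Therefore
\begin{equation}\label{eq:flow}
F(y(t))=\exp\bigl(J(t)\,u(0)\bigr),\qquad
J(t)=\int_0^t\Jac F(y(t'))\,dt'.
\end{equation}

Let $\alpha\in(0,1/10)$ be a number to be chosen. Put $T=r-3\alpha$ and
$t_0=\alpha/(2L)^n$. Take $\eps<\alpha$ so small that
$\|\adj DF\|\le1+\alpha/r$ and $\Jac F\ge1-\alpha/r$ on $G$. Call $(y,u)$
{\em good} if $y\in G$ and $y(t)$ spends time at most $t_0$ outside $G$
during $[0,T]$.

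Since the flow preserves the measure, the integral over all $(y,u)$ of the
time spent outside $G$ is $T\Vol(N\setminus G)$. Put
$C_1=1+r/(\alpha t_0)$. By Markov's inequality, for all $y$ outside a set of
volume at most $C_1\Vol(N\setminus G)$, the vectors $u$ with $(y,u)$ good have
measure at least $1-\alpha$. We show that every such $y$ is full.

Let $(y,u)$ be good. The path $y(t)$ has speed at most $(2L)^{n-1}$ while in
$U$, and it is never more than $2t_0$ past a visit to $G$. Since
$2t_0(2L)^{n-1}<1/L$, it stays in $U$ during $[0,T]$. Its length is at most
$(1+\alpha/r)T+\alpha<r$, and
$$J(T)\ge(1-\alpha/r)(T-t_0)-2t_0\ge r-5\alpha.$$
Lift $F$ to $X$ on $B(y,r)$. By \eqref{eq:flow}, the image of $B(y,r)\cap U$
contains the geodesic segment of length $r-5\alpha$ in every good direction
$u$. These segments fill a volume of at least
$V_X(r-5\alpha)-C(X,r)\alpha$. So the area formula gives
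$$(1+2\alpha)\Vol B(y,r)\ge V_X(r-5\alpha)-C(X,r)\,\alpha.$$
If $\alpha$ is small in terms of $X,r,\delta$, this shows that $y$ is full.
\end{proof}

\section{Finishing the proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $c>0$ and $\deg f>0$. Choose the constants in the
following order. Since $c<c_X$, there are $r$ and $\delta$ which satisfy
\eqref{eq:choice}. Take $L$ and $C_0$ from Proposition~\ref{prop:near}, $v$
from Proposition~\ref{prop:thin}, $\eps$ and $C_1$ from
Proposition~\ref{prop:full}, and $\eps'$ from
Proposition~\ref{prop:near}(1). Put $\eta'=(1+\eta)^{n/2}-1$, which tends to
$0$ as $R\to\infty$. Finally take $R_0\ge r+10$ so large that for
$R\ge R_0$ Theorem~\ref{thm:Jac} applies and
$$\eta\le\eps',\qquad\eta'\le\eps,\qquad C_1\eta'<\eps'.$$
All of these choices depend only on $X$ and $c$.

Suppose that $V_g(R)\le ce^{hR}$ for some $R\ge R_0$. Pass to the cover of
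\S\ref{sec:cover}, construct $F$, and let $N_*$ be given by
Proposition~\ref{prop:thin}. Put
$$G=\{y\in N_*:\Jac F(y)\ge1-\eps'\}.$$
Since $\int_N\Jac F=\deg f\,\Vol(M)$ and $\eps'<1/2$, that proposition gives
\begin{equation}\label{eq:balance}
\deg f\,\Vol(M)-\Vol(N)\le\int_G(\Jac F-1)-\eps'\Vol(N\setminus G).
\end{equation}

Let $N'$ be the set of points which are not full. The map $F$ is homotopic to
$f$, so by \eqref{eq:loops} it lifts on balls of radius $r$. By
Proposition~\ref{prop:near}(1) and \eqref{eq:Jac}, the set $G$ satisfies the
hypotheses of Proposition~\ref{prop:full}. Hence
$\Vol(N')\le C_1\Vol(N\setminus G)$.

The left side of \eqref{eq:balance} is nonnegative, and $\Jac F-1\le\eta'$ on
$G\cap N'$. It follows that
$$\int_{G\setminus N'}(1-\Jac F)+(\eps'-C_1\eta')\Vol(N\setminus G)\le0.$$
By Theorem~\ref{thm:Jac} the integrand is strictly positive. So both
$G\setminus N'$ and $N\setminus G$ have measure zero, and then so does $N'$.
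This is impossible, because these three sets cover $N$. \qed

\subsection{Proof of Corollary~\ref{cor:guth}}

The first statement follows from Theorem~\ref{thm:main}, the definition of
$c_X$, and the example $N=M$.

For the second, put $\lambda=(|\deg f|\Vol(M)/\Vol(N))^{1/n}$. We may assume
that $\lambda\ge1$ and that $R\ge R_0$. Theorem~\ref{thm:main}, applied to the
metric $\lambda^2g$ at the radius $\lambda R$, gives
$\lambda^nV_g(R)>ce^{\lambda hR}$. If $V_g(R)\le V_X(R)$, then since
$\log\lambda\le\lambda-1$,
$$(\lambda-1)(hR-n)<\log\bigl(e^{-hR}V_X(R)/c\bigr).$$
For $k\ge2$ take $c=1$; the right side is $O(\log R)$. For $k=1$ it tends to
$\log(c_X/c)$, which is as small as we like. Finally,
$\lambda^{-n}\ge1-n(\lambda-1)$. \qed

\subsection{Proof of Theorem~\ref{thm:rigid}}

Let $\sigma<1/2$, and take $\eps'$ from Proposition~\ref{prop:near}(1) and $v$
from Proposition~\ref{prop:thin}. Repeat the construction of
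\S\ref{sec:bar} with $\delta=1/4$, with $s=h+2\sigma$, and with the second
kernel alone, so that $m_x=\psi_1\,dz/Z_1$. The role of \eqref{eq:L2} is now
played by the bound \eqref{eq:general}, which is at most
$$1+\eta:=(s/h)^2\bigl(1+C(X)e^{-\sigma R}\bigr).$$
We can make $\eta$ as small as we like by choosing $\sigma$ small and then
$R_0$ large. So \eqref{eq:Jac} and Propositions~\ref{prop:near} and
\ref{prop:thin} apply as before, and \eqref{eq:balance} gives
$$\eps'\Vol(N\setminus G)\le\bigl((1+\eta)^{n/2}-1+\sigma\bigr)\Vol(N).$$
For small $\sigma$ and $\eta$ we get $\Vol(N\setminus G)\le\eps\Vol(N)$. On
$G$ the differential of $F$ is within $\eps$ of an orientation preserving
isometry.

This proves the statement on the normal cover of \S\ref{sec:cover}. The map
$F$ and its geodesic homotopy to $f$ are equivariant under the deck group, so
they descend to the original manifolds. \qed

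\end{document}
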